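# Extensionality with quantifier-free choice in all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dialectica interpretation handles quantifier-free choice at all types, but not extensionality. The classical elimination of extensionality handles choice only at low types. We show how to treat both at all types. First, converse extensionality at the lowest type implies it at every type, unless Kleene's $\exists^2$ exists. This solves the main problem left open by van den Berg and Passmann. Second, in the presence of Feferman's $\mu$, extensional arithmetic with full quantifier-free choice is conservative over quantifier-free dependent choice for reals, for analytical formulas with arbitrary type-two parameters. Together these results give term extraction into Gödel's $T$ for arbitrary, possibly discontinuous, inputs of type two. For the systems of higher-order reverse mathematics we prove a term extraction theorem at every type.

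## 1. Introduction

We use the systems of [12, 13]. $\mathsf{E\text{-}PA}^\omega$ is classical arithmetic in finite types, with the terms of Gödel's $T$, full induction and the extensionality axioms. $\mathsf{WE\text{-}PA}^\omega$ has only Spector's quantifier-free rule of extensionality. The intuitionistic versions are written with $\mathsf{HA}$.

The fragment $T_0$ of $T$ has only the recursor of type 0. The system $\mathsf{E\text{-}PRA}^\omega$ has the terms of $T_0$, quantifier-free induction and full extensionality. The scheme $\mathsf{QF\text{-}AC}$ consists of all instances of
$$\mathsf{QF\text{-}AC}^{\sigma,\tau}:\quad \forall x^\sigma\exists y^\tau A_0(x,y)\to\exists Y\forall x\,A_0(x,Yx),$$
with $A_0$ quantifier-free. Finally, $\mathsf{RCA}_0^\omega=\mathsf{E\text{-}PRA}^\omega+\mathsf{QF\text{-}AC}^{1,0}$.

We also use the following principles, where $\nu$ is a new constant and $(z)_n$ is the $n$-th column of $z$:
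$$\begin{aligned}
(\exists^{k+2}):&\quad \exists E\,\forall x^{k+1}\,(Ex=0\leftrightarrow\exists i^k\,xi=0),\\
(\nu_k):&\quad \forall x^{k+1}\forall i^k\,(xi=0\to x(\nu x)=0),\\
\mathsf{QF\text{-}DC}:&\quad \forall n\forall x^1\exists y^1A_0(n,x,y)\to\forall x^1\exists z^1\big((z)_0=x\wedge\forall n\,A_0(n,(z)_n,(z)_{n+1})\big).
\end{aligned}$$
The axiom $(\nu_0)$ is Feferman's $(\mu)$. Given $\mathsf{QF\text{-}AC}$, the axiom $(\exists^{k+2})$ is equivalent to the existence of a functional satisfying $(\nu_k)$.

The Dialectica interpretation of extensionality asks for witnesses of *converse extensionality*:
$$\mathsf{CE}_n(X):\quad\forall\Phi^{n+2}\,\forall f^{n+1},g^{n+1}\,\big(\Phi f\ne\Phi g\to f(X\Phi fg)\neq g(X\Phi fg)\big).$$
We write $\mathsf{CE}_n$ for $\exists X\,\mathsf{CE}_n(X)$.

### Previous results

- Howard [9] showed that no term of $T$ witnesses $\mathsf{CE}_0$, and that ZF does not prove $\mathsf{CE}_1$.
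- The Gandy–Luckhardt elimination of extensionality allows term extraction when choice is restricted to $\mathsf{QF\text{-}AC}^{1,0}$ and $\mathsf{QF\text{-}AC}^{0,1}$ [13, §10.4].
- The continuous functionals satisfy extensionality and all of $\mathsf{QF\text{-}AC}$ [14], [18, §2.6]. This handles inputs of type at most one, but excludes $\mu$ and every other discontinuous functional.
- Feferman's conservation theorems for $\mathsf{QF\text{-}AC}$ with $\mu$ or the Suslin functional [1, 6] rest on the Dialectica interpretation. Conservation theorems for extensional systems with low-type choice are in [10, 17]. Normann and Sanders [16] recently obtained an independence result in the presence of $\mu$ and all $\mathsf{QF\text{-}AC}^{\sigma,1}$. They point out that their method does not reach $\mathsf{QF\text{-}AC}^{\sigma,\tau}$.
- Van den Berg and Passmann [4] introduced apartness types and witnessed $\mathsf{CE}_0$ in the apartness types over $T$. They obtained $\mathsf{CE}_1$ only over algebras with a modulus of continuity, and left the higher cases open. Van den Berg [3] later treated all types in a hybrid system, giving up the extensionality of the witnesses.

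Extensional witnesses have real mathematical content. Assume $(\mu)$ and $\mathsf{CE}_1(X)$. For $x^1$, let $\chi_x$ be the characteristic function of the class of $x$ modulo eventual equality. Let $\Phi_xG$ test whether $G$ is nonzero somewhere on that class. Then $X\Phi_x\chi_x0$ is a member of the class that depends only on the class. So extensionality, $\mathsf{QF\text{-}AC}$ and $\mu$ produce a Vitali set.

### New results

**Theorem A.** *For each $n$ there is a closed term $c_n$ of $T_0$ such that*
$$\mathsf{E\text{-}PRA}^\omega\vdash \mathsf{CE}_0(X)\wedge\neg(\exists^2)\to\mathsf{CE}_n(c_nX).$$
*Consequently, every $\mathsf{CE}_n$ holds in the apartness assemblies over any consistent typed combinatory algebra that does not solve the halting problem. This includes the closed terms of $T$.*

Call a formula *analytical* if its quantifiers have types 0 and 1 and its free variables have types 0, 1 and 2. It may contain arbitrary terms of $T$.

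**Theorem B.** *For every countable model $\mathcal M$ of $\mathsf{E\text{-}PA}^\omega+(\mu)+\mathsf{QF\text{-}DC}$ there is a model $\mathcal N$ of $\mathsf{E\text{-}PA}^\omega+(\mu)+\mathsf{QF\text{-}AC}$ with*
$$\mathcal N_0=\mathcal M_0,\qquad\mathcal N_1=\mathcal M_1,\qquad\mathcal N_2\supseteq\mathcal M_2.$$
*The two models agree on analytical formulas with parameters from $\mathcal M$. Hence the two theories prove the same analytical formulas.*

Write $\mathrm{Wit}(F,W)$ for $\forall f^1,g^1\,(Ff\ne Fg\to f(Wfg)\ne g(Wfg))$.

**Theorem C.** *Let $A_0(F^2,y^1)$ be a quantifier-free formula of $\mathsf{E\text{-}PA}^\omega$ with no other free variables.*

1. *If $\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}\vdash\forall F\exists y\,A_0(F,y)$, then for some closed term $t$ of $T$,*
$$\mathsf{WE\text{-}HA}^\omega\vdash\mathrm{Wit}(F,W)\to A_0(F,tFW).$$
2. *If the proof also uses $(\mu)$, then $\mathsf{E\text{-}PA}^\omega+(\mu)\vdash A_0(F,t\mu F)$ for some closed term $t$ of $T$.*

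So all uses of extensionality in the proof, at whatever types, cost only a witness for the extensionality of the input. By Howard's two results, $W$ cannot be omitted from (1), and (2) fails for inputs of type 3.

**Theorem D.** *Let $k\geq0$. Let $A(F^{k+2},y^{k+1})$ be a formula of $\mathsf{RCA}_0^\omega$ with no other free variables and with quantifiers of types at most $k$. If*
$$\mathsf{RCA}_0^\omega+\mathsf{QF\text{-}AC}+(\exists^{k+2})\vdash\forall F\exists y\,A(F,y),$$
*then $\mathsf{E\text{-}PRA}^\omega+(\nu_k)\vdash A(F,t\nu F)$ for some closed term $t$ of $T_0$.*

Let $(S_0)$ be $(\exists^2)$. For $m\ge1$, let $(S_m)$ assert in addition a type-two functional deciding the universal $\Sigma^1_m$ formula. Thus $(S_1)$ asserts the Suslin functional. Put $\mathsf Z_2^\omega=\mathsf{RCA}_0^\omega+\{(S_m):m\in\mathbb N\}$.

**Corollary E.**

1. *The second-order consequences of $\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}+(S_m)$ are exactly those of $\Sigma^1_{m+1}\text{-}\mathsf{DC}$ with full induction.*
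2. *$\mathsf{RCA}_0^\omega+\mathsf{QF\text{-}AC}+(\exists^2)$ is $\Pi^1_2$-conservative over $\mathsf{ACA}_0$, and hence conservative over $\mathsf{PA}$. With $(S_1)$ added, it is $\Pi^1_3$-conservative over $\Pi^1_1\text{-}\mathsf{CA}_0$.*
3. *$\mathsf Z_2^\omega+\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}$ does not prove that there is no injection from $[0,1]$ to $\mathbb N$.*

Part (3) removes the type restriction from the main theorem of [16].

### Sources of the methods

Theorem A combines the tricks of Grilliot and Ishihara [11] with the finite truncations familiar from the theory of continuous functionals (see [15]).

For Theorems B and D we rebuild Kreisel's continuous functionals, with "finite" replaced by an abstract notion of "small". This is in the spirit of Hartley's countably based functionals [8], and the density argument follows Kreisel [14] and Berger [5]. Kreisel obtains choice by taking the first suitable element of a dense sequence. We have no such sequence, and we replace this step by a *selector*. We construct selectors by forcing without adding reals (compare Felgner [7]) and by saturation (compare Barwise and Schlipf [2]).

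## 2. Preliminaries

The metatheory is classical. Models are many-sorted first-order structures. In extensional models we identify extensionally equal elements. Finite tuples of objects of type level at most $j$ can be coded in the pure type $j$ by terms of $T_0$ [18, §1.8].

We use the standard soundness theorems [13, Chs. 8, 10]. The Dialectica interpretation is sound for $\mathsf{WE\text{-}HA}^\omega$ with choice $\mathsf{AC}$, Markov's principle $\mathsf M^\omega$ and independence of universal premises $\mathsf{IP}^\omega_\forall$. Combined with the negative translation, it gives the following.

**Fact 2.1.** *Let $P$ be a set of purely universal axioms. If $\mathsf{WE\text{-}PA}^\omega+\mathsf{QF\text{-}AC}+P\vdash\forall\vec x\exists\vec y\,A_0(\vec x,\vec y)$, then $\mathsf{WE\text{-}HA}^\omega+P\vdash A_0(\vec x,\vec t\vec x)$ for some closed terms $\vec t$.*

**Lemma 2.2.** *Let $\mathcal M$ satisfy $\mathsf{E\text{-}PA}^\omega$ and $\mathsf{CE}_n(X_n)$ for all $n$. The Dialectica interpretation of each theorem of $\mathsf{E\text{-}HA}^\omega+\mathsf{AC}+\mathsf M^\omega+\mathsf{IP}^\omega_\forall$ is witnessed in $\mathcal M$ by terms in the $X_n$. Every theorem $\forall x\exists y\,A_0$ of $\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}$ holds in $\mathcal M$.*

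*Proof.* In the soundness proof only the extensionality axioms lack witnesses. It suffices to treat $x=y\to zx=_0zy$ for $x,y$ of a function type. Code the argument tuples of $x$ and $y$ in a pure type $n$. This turns $x,y,z$ into $f,g,\Phi$ with $\Phi f=zx$ and $\Phi g=zy$. Decoding $X_n\Phi fg$ gives the witness. The classical statement follows because the extensionality axioms imply their own negative translations. ∎

**Lemma 2.3 (absoluteness).** *Let $\mathcal M,\mathcal N\models\mathsf{E\text{-}PRA}^\omega$ have the same arithmetic, with $\mathcal N_j=\mathcal M_j$ for $j\le k$ and $\mathcal N_{k+1}\subseteq\mathcal M_{k+1}$. Allow parameters from $\mathcal N_0,\dots,\mathcal N_{k+1}$, and parameters $F\in\mathcal M_{k+2}$ whose restrictions lie in $\mathcal N_{k+2}$. Then every $T_0$-term of type 0 with such parameters has the same value in both models.*

*The same holds for terms of $T$ if both models satisfy $\mathsf{E\text{-}PA}^\omega$, and $\mathcal N$ is definable type by type, with the same numbers, in an expansion of $\mathcal M$ satisfying full induction.*

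*Proof.* Define a logical relation $\sim$ between the models. At type 0 it is equality. At function types, $f\sim g$ means that $a\sim b$ implies $fa\sim gb$. Inductively, $\sim$ is equality at the pure types up to $k+1$, and $F$ is related to its restriction.

The combinators, zero and successor are related to their counterparts. So is the recursor of type 0: from related arguments it produces two sequences in $\mathcal M_1$ obeying the same recursion, and these are equal by quantifier-free induction. Under the extra hypothesis $\sim$ is definable at each type, so all recursors are related, by induction on the numerical argument. Now use induction on terms. ∎

## 3. Proof of Theorem A

Work in $\mathsf{E\text{-}PRA}^\omega$ and assume $\mathsf{CE}_0(X)$ and $\neg(\exists^2)$. Let $\mathbf 0$ be the zero sequence and $e_m$ the indicator function of $\{m\}$. Call $H^2$ a *test* if $H\mathbf 0=0$, and $H\alpha=He_m$ whenever $m$ is the first position at which $\alpha$ is nonzero.

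**Lemma 3.1.** *There is a $T_0$-term $m(X,H)$ such that $He_{m(X,H)}=0$ for every test $H$.*

*Proof.* Put $K\alpha=H\beta_\alpha$, where
$$\beta_\alpha(m)=\begin{cases}1&\text{if }He_m\ne0\text{ and }\exists i\le m\ \alpha i\ne0,\\0&\text{otherwise.}\end{cases}$$
Since $H$ is a test, $K\alpha\ne0$ if and only if $\beta_\alpha\neq\mathbf 0$. In particular, $Ke_l=0$ if and only if $He_m=0$ for all $m\ge l$.

If $He_m\ne0$ for arbitrarily large $m$, then $K\alpha\ne0\leftrightarrow\exists i\,\alpha i\ne0$. This gives $(\exists^2)$. So $He_m=0$ for all large $m$.

Let $\gamma(m)=1$ if $He_m\ne0$ and $Ke_{m+1}=0$, and let $\gamma(m)=0$ otherwise. Put
$$m(X,H)=XH\gamma\mathbf 0+1.$$
If $He_m=0$ for all $m$, there is nothing to prove. Otherwise let $l$ be the largest number with $He_l\ne0$. Then $\gamma=e_l$, so $H\gamma\ne H\mathbf 0$. The only position where $\gamma$ and $\mathbf 0$ differ is $l$, so $XH\gamma\mathbf 0=l$. ∎

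**Truncations.** At type 0, let $\pi_\alpha a$ be the least $i<a$ with $\alpha i\neq0$, or $a$ if there is none. At higher pure types put
$$\pi_\alpha f=\lambda x.\,\pi_\alpha(f(\pi_\alpha x)).$$
By extensionality and induction on the type, $\pi_{\mathbf 0}$ is the identity and $\pi_\alpha$ depends only on the first nonzero position of $\alpha$. Write $\pi^m$ for $\pi_{e_m}$.

The range of $\pi^m$ can be listed. At each pure type $j$ we define $T_0$-terms $b_j,\kappa_j,\delta_j$ such that
$$\kappa_j(m,x)\le b_j(m),\qquad\delta_j(m,\kappa_j(m,x))=\pi^mx.$$
At type 0 take $b_0(m)=m$, $\kappa_0(m,a)=\min(a,m)$ and $\delta_0(m,i)=i$. At type $j+1$ take
$$\kappa_{j+1}(m,f)=\big\langle\min(f(\delta_j(m,i)),m):i\le b_j(m)\big\rangle,\qquad\delta_{j+1}(m,s)=\lambda x.\,s_{\kappa_j(m,x)}.$$
Let $b_{j+1}(m)$ bound the codes of sequences of length $b_j(m)+1$ with entries at most $m$. The required equation follows directly by induction on $j$.

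**The witness.** Given $\Phi^{n+2}$ and $f^{n+1},g^{n+1}$, put $H\alpha=0$ if
$$\Phi(\pi_\alpha f)=\Phi f\quad\text{and}\quad\Phi(\pi_\alpha g)=\Phi g,$$
and $H\alpha=1$ otherwise. This is a test. Let $m=m(X,H)$. Define $c_nX\Phi fg$ to be the first $\delta_n(m,i)$ with $i\le b_n(m)$ at which $f$ and $g$ differ, or zero if there is none.

Suppose $\Phi f\ne\Phi g$. By Lemma 3.1, $\Phi(\pi^mf)\ne\Phi(\pi^mg)$. By extensionality, $\pi^mf$ and $\pi^mg$ differ at some $x$. Then $f$ and $g$ differ at $\pi^mx$, which is on the list. This proves $\mathsf{CE}_n(c_nX)$.

**Apartness assemblies.** Let $\mathcal T$ be a consistent typed combinatory algebra. We use three results of [4, §4]:

- The apartness types over $\mathcal T$ form an extensional and standard algebra. So their finite types form a model of $\mathsf{E\text{-}PA}^\omega$.
- This model contains an $X$ satisfying $\mathsf{CE}_0(X)$.
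- If this model solves the halting problem, so does $\mathcal T$.

If $\mathcal T$ does not solve the halting problem, the model therefore satisfies $\neg(\exists^2)$, and hence $\mathsf{CE}_n(c_nX)$. In the assemblies, an element of a finite type is its own unique realizer, and a true numerical inequation is realized by the values of its variables. So the identity tracks the implication in $\mathsf{CE}_n(c_nX)$. This proves Theorem A. ∎

By Lemma 2.2, the apartness types over the closed terms of $T$ witness the Dialectica interpretation of all of $\mathsf{E\text{-}HA}^\omega+\mathsf{AC}+\mathsf M^\omega+\mathsf{IP}^\omega_\forall$. Every element of this model is represented by a closed term of $T$.

## 4. A model of extensionality and choice

### Frames

Fix $k\ge0$ and a model $\mathcal M$ of $\mathsf{E\text{-}PRA}^\omega+(\nu_k)$. The *lower sorts* are $V_j=\mathcal M_j$ for $j\le k$. Write $N=V_0$ and $I=V_k$. The *top sort* is a set $U=V_{k+1}\subseteq\mathcal M_{k+1}$.

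In this section a *term* is a $T_0$-term that may contain $\nu$, and parameters and free variables from these sorts. We assume that all values of terms of type $k+1$ lie in $U$.

A relation on the sorts is *elementary* if it is defined from numerical equations between terms by connectives and quantifiers over the lower sorts. Using $\nu$, it can be defined by a single equation. Equality on $U$ is elementary.

Each sort has a pairing bijection and is a retract of the next, by terms. We regard $N$ as the set of constant functions in $U$. For $u\in U$ and $i\in I$ put $(u)_i=\lambda j.\,u\langle i,j\rangle$. An element $v=\langle v',v''\rangle$ of $U$ *codes* the set
$$[v]=\{(v')_i:i\in I,\ v''i=0\}.$$
Such sets are called *small*. For $k=0$ they are the coded countable sets of reals.

The empty set and singletons are small. Small sets are closed under binary unions, elementary subsets, images under terms, and unions of $I$-indexed families given by a term. In each case a term computes the new code. A quantifier over $[v]$ amounts to a quantifier over $I$.

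**Definition.** A *frame* consists of these data and a class $\Sigma$ of relations on the sorts, satisfying three conditions.

**(F1)** $\Sigma$ contains the elementary relations. It is closed under $\wedge$, $\vee$, substitution of terms, existential quantification over every sort, and universal quantification over the lower sorts.

**(F2)** If $R\in\Sigma$ and $\forall i\in I\,\exists u\in U\,R(i,u)$, then $\exists u\in U\,\forall i\in I\,R(i,(u)_i)$.

**(F3)** $\Sigma$ contains a *selector*. This is a relation $C\subseteq U^3$ with the following properties.

- (a) $C(v,w,u)$ implies $u\in[v]$.
- (b) If $C(v,w,u)$ and $C(v',w',u')$, and $[v]\cup[v']$ is disjoint from $[w]\cup[w']$, then $u=u'$.
- (c) If $P\subseteq U$ is nonempty and both $P$ and $U\setminus P$ are in $\Sigma$, then $C(v,w,u)$ holds for some $v,w,u$ with $[v]\subseteq P$ and $[w]\subseteq U\setminus P$.

Thus a selector picks an element of $P$ from a small amount of positive and negative information about $P$. The element picked depends only on the set $P$.

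By (F2), for $j\le k$ every function $V_j\to N$ with graph in $\Sigma$ belongs to $V_{j+1}$. In particular, if two $\Sigma$ sets partition a small set, both parts are small.

Call $\Sigma$ *uniformly definable* in a structure if, for each list of sorts, a single formula defines exactly the $\Sigma$ relations on that list as its parameters vary.

**Theorem 4.1.** *Every frame yields a model $\mathcal N$ of $\mathsf{E\text{-}PRA}^\omega+\mathsf{QF\text{-}AC}$ with $\mathcal N_j=V_j$ for $j\le k+1$. Every function $U\to N$ with graph in $\Sigma$ belongs to $\mathcal N_{k+2}$.*

*Suppose also that $U=\mathcal M_{k+1}$ and that $\Sigma$ is uniformly definable in an expansion of $\mathcal M$ satisfying full induction. Then $\mathcal N$ is definable there type by type, and is a model of $\mathsf{E\text{-}PA}^\omega$.*

The proof occupies the rest of this section.

### Step 1: Positive formulas

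Let $x_1,\dots,x_r$ range over the $\Sigma$ subsets of $U$. A *positive formula* $\varphi(\vec z;\vec x)$ is built from $\Sigma$ relations and atoms $t\in x_l$ by the connectives and quantifiers of (F1).

Such a formula is monotone in $\vec x$. For fixed $\vec x$ it defines a $\Sigma$ relation. Also, $\varphi(\vec z;[v_1],\dots,[v_r])$ is a $\Sigma$ relation of $\vec z$ and $\vec v$.

**Lemma 4.2.** *If $\varphi(\vec z;\vec x)$ holds, then $\varphi(\vec z;[\vec v])$ holds for some small sets $[v_l]\subseteq x_l$.*

*Proof.* Use induction on $\varphi$. For an atom take a singleton, and for a conjunction take unions. Disjunctions and existential quantifiers are immediate.

For $\forall i\,\psi(i;\vec x)$ we may assume that $i$ ranges over $I$. By the induction hypothesis, for each $i$ there is $\vec v$ such that $[v_l]\subseteq x_l$ for all $l$ and $\psi(i;[\vec v])$. This is a $\Sigma$ relation of $i$ and $\vec v$. Apply (F2) and take the unions over $i$. ∎

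### Step 2: The type structure

For each type we define an elementary set of *tokens* in $U$, and an elementary, reflexive, symmetric *coherence* relation on it. A *clique* is a set of pairwise coherent tokens.

- The tokens of type 0 are the numbers. Coherence is equality.
- The tokens of type $\sigma\to\tau$ are the pairs $\langle v,b\rangle$, where $[v]$ is a clique of type $\sigma$ and $b$ is a token of type $\tau$. Two tokens $\langle v,b\rangle$ and $\langle w,c\rangle$ are coherent unless $[v]\cup[w]$ is a clique and $b,c$ are incoherent.

So a token of type $\sigma_1\to\dots\to\sigma_r\to0$ has the form $(\vec v,n)$. We call $n$ its *value*. Two tokens $(\vec v,n)$ and $(\vec w,n')$ are incoherent exactly when $n\ne n'$ and every $[v_l]\cup[w_l]$ is a clique.

Let $D_\sigma$ be the set of cliques of type $\sigma$ that belong to $\Sigma$. Define application by
$$xy=\{b:\exists v\,(\langle v,b\rangle\in x\wedge[v]\subseteq y)\}.$$
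It maps $D_{\sigma\to\tau}\times D_\sigma$ into $D_\tau$.

An *operator* is a map $h:D_{\sigma_1}\times\dots\times D_{\sigma_r}\to D_\tau$ such that "$b\in h(\vec x)$" is given by a positive formula. Its *graph* is
$$\operatorname{gr}h=\{(\vec v,b):\text{each }[v_l]\text{ is a clique of type }\sigma_l,\text{ and }b\in h([\vec v])\}.$$
This set is in $\Sigma$. It is a clique: if $(\vec v,b)$ and $(\vec w,c)$ belong to it and all $[v_l]\cup[w_l]$ are cliques, then $b$ and $c$ both lie in the value of $h$ at these unions. By Lemma 4.2,
$$(\operatorname{gr}h)\vec x=h(\vec x).$$
Application is an operator, and operators are closed under composition. So the $D_\sigma$ contain the combinators $\mathsf k$ and $\mathsf s$.

Define partial equivalence relations $\approx$ as usual. At type 0, $x\approx y$ means $x=y\ne\emptyset$. At function types it means that $a\approx b$ implies $xa\approx yb$. Call $x$ *total* if $x\approx x$. Let $\mathcal N_\sigma$ be the set of total elements of $D_\sigma$ modulo $\approx$. This is an extensional type structure containing the combinators.

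If $x$ is total and $x\subseteq y\in D_\sigma$, then $y$ is total. Indeed, on total arguments the numerical result of $y$ contains the singleton returned by $x$, and so equals it.

### Step 3: The low types and arithmetic

For $j\le k+1$ we define simultaneously when $x\in D_j$ *names* $a\in V_j$, and an element $\hat a\in D_j$.

At type 0, $x$ names $n$ if $n\in x$, and $\hat n=\{n\}$. At type $j+1$, $x$ names $a$ if $a(c)\in x\hat c$ for all $c\in V_j$, and
$$\hat a=\operatorname{gr}\big(z\mapsto\{a(c):c\in V_j,\ z\text{ names }c\}\big).\tag{1}$$
Inductively, "$x$ names $a$" is a positive formula, and "$b\in\hat a$" is a $\Sigma$ relation of $b$ and $a$. We claim:

1. Every element of $D_j$ names at most one object.
2. $\hat a$ is total and names $a$.
3. Every total element names an object, and two total elements are equivalent exactly when they name the same object.

These claims are clear at type 0. Assume them at type $j\le k$. Claim 1 at type $j+1$ follows from extensionality in $\mathcal M$. The claims at type $j$ show that the map in (1) is an operator, that $\hat a$ is total, and that $\hat a\hat c=\{a(c)\}$. This gives claim 2.

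If $x\in D_{j+1}$ is total, then $c\mapsto x\hat c$ determines a function $V_j\to N$ with graph in $\Sigma$. This function lies in $V_{j+1}$, and $x$ names it. It determines the class of $x$, because every total argument is equivalent to some $\hat c$. This gives claim 3.

We may therefore identify $\mathcal N_j$ with $V_j$ for $j\le k+1$, compatibly with application. Formula (1) with $j=k+1$ represents every function $U\to N$ whose graph is in $\Sigma$.

Zero and successor are interpreted in the obvious way. For the recursor of type 0, put $m\in R(x,y,z)$ if there are $n\in z$ and a coded sequence of numbers $s_0,\dots,s_n$ such that
$$s_0\in x,\qquad s_{i+1}\in y\{i\}\{s_i\}\ \ (i<n),\qquad s_n=m.$$
Two such sequences agree, by quantifier-free induction in $\mathcal M$. So $R$ is an operator. A total $y$ determines a function $N^2\to N$ in $\mathcal M$, so on total arguments $R$ agrees with the recursor of $\mathcal M$.

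Every quantifier-free property of numbers in $\mathcal N$ is given by elements of $\mathcal N_1\subseteq\mathcal M_1$, so it satisfies induction. Hence $\mathcal N\models\mathsf{E\text{-}PRA}^\omega$.

### Step 4: Density

**Lemma 4.3.** *For each type $\sigma$ there is a $\Sigma$ relation "$b\in d_\sigma(w)$" such that, whenever $[w]$ is a clique of type $\sigma$, the set $d_\sigma(w)$ is a total clique containing $[w]$.*

*Proof.* Use induction on the type. Write $\sigma=\sigma_1\to\dots\to\sigma_r\to0$, allowing $r=0$. For $1\le l\le r$, let $A_l$ be the union of the sets $[v_l]$ for $(\vec v,n)\in[w]$. It is small.

Take two incoherent tokens $(\vec p,m)$ and $(\vec q,m')$ in $A_l$. Each $[p_j]\cup[q_j]$ is a clique. Let $z_j$ be its code, and call $\vec z$ an *$l$-probe*. The probes form a family indexed by an elementary subset of $I$ and given by terms in $w$.

The *outcome* of this probe on $x_l\in D_{\sigma_l}$ is
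$$x_l\,d(z_1)\cdots d(z_s)\in D_0,$$
where $d$ is supplied by the induction hypothesis.

A *table* is an element of $U$, read as assigning a number to each probe index. A table *refutes* $(\vec p,m)\in A_l$ if it assigns a number other than $m$ to some $l$-probe $\vec z$ with $[p_j]\subseteq[z_j]$ for all $j$. A token $(\vec v,n)\in[w]$ *survives* the table if no member of any $[v_l]$ is refuted. These notions are elementary.

*All survivors have the same value.* Suppose that $(\vec v,n),(\vec v\,',n')\in[w]$ and $n\ne n'$. Since $[w]$ is a clique, for some $l$ there are incoherent tokens in $[v_l]$ and $[v'_l]$. These two tokens have different values. So the number assigned to their probe refutes at least one of them.

Let the *verdict* of a table be the common value of its survivors, or 0 if there are none. Put $n\in h(\vec x)$ if there is a table with verdict $n$ that assigns to every probe a member of its outcome on $\vec x$. This is a positive formula, uniformly in $w$. Any two such tables agree on all probes, so $h$ is an operator with values in $D_0$.

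If $\vec x$ is total, all outcomes are singletons, and they depend only on the classes of the $x_l$. A table of them exists by (F2). So $\operatorname{gr}h$ is total. Define
$$d_\sigma(w)=[w]\cup\operatorname{gr}h.$$
By the last observation of Step 2, it remains only to show that this is a clique.

Let $(\vec v,n)\in[w]$ and $(\vec v\,',n')\in\operatorname{gr}h$. Suppose that each $x_l=[v_l]\cup[v'_l]$ is a clique. By monotonicity $n'\in h(\vec x)$. Fix a table witnessing this.

Consider $(\vec p,m)\in[v_l]$ and an $l$-probe $\vec z$ with $[p_j]\subseteq[z_j]$ for all $j$. Since $[z_j]\subseteq d(z_j)$, the outcome of this probe on $x_l$ is $\{m\}$. So $(\vec p,m)$ is not refuted. Thus $(\vec v,n)$ survives, and $n=n'$. ∎

### Step 5: Choice

Every quantifier-free formula with parameters in $\mathcal N$ can be written as $Axy=0$. So let $A\in D_{\sigma\to\tau\to0}$ be total, and suppose that for every total $x$ there is a total $y$ with $Axy=\{0\}$.

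Let $J$ be the elementary set of codes of cliques of type $\tau$. For arbitrary $x\in D_\sigma$ put
$$P_x=\{u\in J:0\in Ax\,d_\tau(u)\},$$
$$Q_x=(U\setminus J)\cup\{u\in J:\exists n\ne0\ \ n\in Ax\,d_\tau(u)\}.$$
These sets are disjoint, and they are defined by formulas positive in $x$. Put
$$Y(x)=\{b:\exists v,w,u\ (C(v,w,u)\wedge[v]\subseteq P_x\wedge[w]\subseteq Q_x\wedge b\in d_\tau(u))\}.$$
By (F3)(a) and (b), $Y(x)$ is either empty or equal to $d_\tau(u)$ for a single $u\in P_x$. So $Y$ is an operator.

Now let $x$ be total. Then $Q_x=U\setminus P_x$, and both sets depend only on the class of $x$. Choose $y$ with $0\in Axy$. By the definition of application, $\langle u,0\rangle\in Ax$ for some $u\in J$. Since $[u]\subseteq d_\tau(u)$, this $u$ lies in $P_x$. So $P_x$ is nonempty.

By (F3)(c), $Y(x)=d_\tau(u')$ for some $u'\in P_x$. Hence $Y(x)$ is total and $Ax\,Y(x)=\{0\}$. If $x\approx x'$ then $Y(x)=Y(x')$. Therefore $\operatorname{gr}Y$ is total, and it is the required choice functional.

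### Step 6: Full induction and the higher recursors

Assume the additional hypotheses of Theorem 4.1. The definitions above interpret $\mathcal N$, type by type, in a structure with full induction and the same numbers. So $\mathcal N$ satisfies full induction.

Let $x\in D_\sigma$ and $y\in D_{0\to\sigma\to\sigma}$. Put $b\in R_n(x,y)$ if there is a coded sequence $v_0,\dots,v_n$ such that
$$[v_0]\subseteq x,\qquad[v_{i+1}]\subseteq y\{i\}[v_i]\ \ (i<n),\qquad b\in[v_n].$$
Here we use the defining formula of application for arbitrary sets. The condition is positive. We have
$$R_0(x,y)=x,\qquad R_{n+1}(x,y)=y\{n\}R_n(x,y).$$
Only the inclusion $\supseteq$ in the second equation needs an argument. Suppose $\langle v,b\rangle\in y\{n\}$ and $[v]\subseteq R_n(x,y)$. By (F2), choose witnessing sequences for all members of $[v]$. Take their union in each coordinate and append $\{b\}$. The result witnesses $b\in R_{n+1}(x,y)$.

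Induction on $n$ now shows that $R_n(x,y)$ is a clique, and that $x\approx x'$ and $y\approx y'$ imply $R_n(x,y)\approx R_n(x',y')$. So the graph of $(x,y,z)\mapsto\bigcup_{n\in z}R_n(x,y)$ is a total recursor. This proves Theorem 4.1. ∎

**Remark 4.4.** For $k=0$ the construction uses terms only for arithmetically definable operations on numbers and reals. It therefore also applies to a second-order model $\mathcal M$ of $\mathsf{ACA}_0$, with $U$ its set of reals. One reads "term" as "arithmetically definable operation" and "elementary" as "arithmetical". The same is true of Proposition 5.1 below.

## 5. A generic selector: proof of Theorem B

Let $k=0$ and $U=\mathcal M_1$. Say that a class $\Gamma$ of relations has *dependent choice* if the scheme $\mathsf{QF\text{-}DC}$ holds with any relation of $\Gamma$ in place of $A_0$. For a class satisfying (F1), this implies (F2). It also implies dependent choice within any elementary subset of $U$.

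**Proposition 5.1.** *Let $\mathcal M$ be countable and satisfy full induction. Let $\Gamma$ be uniformly definable in $\mathcal M$, satisfy (F1), and have dependent choice. Then there is a frame with $\Sigma\supseteq\Gamma$, where $\Sigma$ is uniformly definable in an expansion of $\mathcal M$ satisfying full induction.*

*Proof.* A *condition* is an element $p\in U$ such that $[p]$ is a set of triples satisfying (F3)(a) and (b). This is an elementary property. Write $p\subseteq q$, and say that $q$ *extends* $p$, if $[p]\subseteq[q]$. The union of an increasing sequence of conditions coded in $\mathcal M$ is a condition.

Since $\mathcal M$ is countable, there is a filter $G$ of conditions meeting every dense set definable in $\mathcal M$ with parameters.

*Induction.* Consider the expansion $(\mathcal M,G)$, which has no new elements. The usual forcing relation is definable in $\mathcal M$ for each formula, and it satisfies the truth lemma. Suppose $p$ forces $\exists n\,\varphi(n)$. By induction in $\mathcal M$, there is a least $n$ such that some extension $q$ of $p$ forces $\varphi(n)$. Such a $q$ forces that $n$ is the least solution. By genericity, $(\mathcal M,G)$ satisfies the least number principle.

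*The class $\Sigma$.* Call a relation $R_p(\vec z)$ in $\Gamma$ *persistent* if it is preserved when the condition $p$ is extended. Let $\Sigma$ consist of the relations
$$R^G(\vec z)\iff\exists p\in G\ R_p(\vec z)$$
with $R$ persistent. Any $R\in\Gamma$ can be made persistent by passing to $\exists q\subseteq p\ R_q(\vec z)$. So $\Sigma$ is uniformly definable in $(\mathcal M,G)$. It contains $\Gamma$. It is closed under substitution, $\vee$ and $\exists$, and under $\wedge$ because $G$ is directed.

We use the following fact about a persistent relation $R$.

> $(*)$ Suppose that for every $n$, every $q\supseteq p$ has an extension $r$ with $R_r(n)$. Then $p$ has an extension $q$ with $\forall n\,R_q(n)$.

Indeed, dependent choice gives a coded chain $p=p_0\subseteq p_1\subseteq\cdots$ with $R_{p_{n+1}}(n)$ for all $n$. Take its union.

By $(*)$, the conditions $p$ satisfying
$$\forall n\,R_p(n)\quad\text{or}\quad\exists n\,\forall q\supseteq p\ \neg R_q(n)$$
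are dense. If $\forall n\,R^G(n)$, no member of $G$ satisfies the second alternative. Hence
$$\forall n\,R^G(n)\iff\exists p\in G\ \forall n\,R_p(n).\tag{2}$$
This completes the proof of (F1).

For (F2), suppose $\forall n\exists u\,R^G(n,u)$. By (2), some $p\in G$ satisfies $\forall n\exists u\,R_p(n,u)$. Apply (F2) for $\Gamma$.

*The selector.* Put $C=\bigcup_{p\in G}[p]$. It lies in $\Sigma$, and it satisfies (a) and (b) because $G$ is directed.

For (c), let $P^G$ and $Q^G$ be complementary $\Sigma$ sets, and fix $u_0\in P^G$. Say that $p$ *decides* $u$ if $P_p(u)$ or $Q_p(u)$. Call $p$ *bad* if one of the following holds:

- $Q_p(u_0)$;
- some $u$ satisfies both $P_p(u)$ and $Q_p(u)$;
- some $u$ is decided by no extension of $p$.

No member of $G$ is bad. Call $p$ *good* if it contains a triple $(v,w,u)$ such that $P_p$ holds throughout $[v]$ and $Q_p$ holds throughout $[w]$. It suffices to show that every condition has a good or a bad extension. Then $G$ contains a good condition, and this gives (c).

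Suppose $p$ has no bad extension. For a condition $q$, define the small set
$$Z(q)=\{u_0\}\cup\bigcup_{(v,w,u)\in[q]}\big([v]\cup[w]\big).$$
By $(*)$, every $q\supseteq p$ has an extension $r$ deciding all members of $Z(q)$. This relation between $q$ and $r$ is in $\Gamma$. Use dependent choice to iterate it, starting at $p$, and let $q$ be the union of the resulting chain. Then $q$ decides every member of $Z(q)$.

Since $q$ is not bad, $P_q$ and $Q_q$ partition $Z(q)$. By (F2) for $\Gamma$, the two parts are small. Call them $[v]$ and $[w]$ respectively, and note that $u_0\in[v]$.

If $q$ is good, we are done. Otherwise each $(v',w',u')\in[q]$ satisfies $[v']\cap[w]\ne\emptyset$ or $[w']\cap[v]\ne\emptyset$. So adding $(v,w,u_0)$ to $q$ does not violate (b). The result is a good condition. ∎

*Proof of Theorem B.* Let $\Gamma$ consist of the relations $\exists u^1\,H\langle\vec z,u\rangle=0$ with $H\in\mathcal M_2$. This class is uniformly definable. It has dependent choice, by $\mathsf{QF\text{-}DC}$ applied to pairs that carry the witnesses $u$. Closure under $\forall n$ follows from countable choice and $\mu$. The rest of (F1) is immediate. Also, $\Gamma$ contains the graph of every element of $\mathcal M_2$.

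Proposition 5.1 and Theorem 4.1 now give $\mathcal N$. By Lemma 2.3 the models agree on atomic analytical formulas. They have the same numbers and reals, so they agree on all analytical formulas.

Finally, $\mathsf{QF\text{-}AC}^{1,1}$ and the recursor of type 1 prove $\mathsf{QF\text{-}DC}$. The statement about provability follows by the completeness theorem. ∎

## 6. Term extraction: proof of Theorem C

We use the translation of [4, Appendix], which interprets $\mathsf{E\text{-}HA}^\omega+\mathsf{CE}_0$ in $\mathsf{E\text{-}HA}^\omega$. It commutes with the connectives and relativizes the quantifiers. The product, sum and unit types used there can be coded in the usual way.

In any $\mathcal M\models\mathsf{E\text{-}PA}^\omega$, this translation defines a model $\mathcal M^{\#}\models\mathsf{E\text{-}PA}^\omega+\mathsf{CE}_0$. By its defining clauses, $\mathcal M^\#$ has the same numbers and reals as $\mathcal M$. Its type-two objects are the $F\in\mathcal M_2$ such that $\mathrm{Wit}(F,W)$ holds for some $W$ in $\mathcal M$.

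Assume the hypothesis of part (1). We claim that
$$\mathsf{WE\text{-}PA}^\omega+\mathsf{QF\text{-}AC}\vdash\mathrm{Wit}(F,W)\to\exists y\,A_0(F,y).\tag{3}$$
Let $\mathcal W$ be a countable model of this theory, with elements $F,W$ satisfying $\mathrm{Wit}(F,W)$.

Let $\mathcal M$ be the extensional collapse of $\mathcal W$, that is, the quotient of the hereditarily extensional elements by the usual partial equivalence relations. It is a model of $\mathsf{E\text{-}PA}^\omega$ with the same numbers and reals, and its terms are evaluated as in $\mathcal W$.

The functional $F$ belongs to $\mathcal M$, because $\mathrm{Wit}(F,W)$ implies that $F$ is extensional. By bounded search, $W$ yields a functional that returns the least point of difference when $Ff\ne Fg$, and 0 otherwise. This is an extensional witness for $F$, so it also belongs to $\mathcal M$. Moreover $\mathcal M\models\mathsf{QF\text{-}DC}$, since choice and recursion in $\mathcal W$ produce the required real. There are two cases.

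*Case 1: $\mathcal M\models\neg(\exists^2)$.* Then $\mathcal M^\#\models\neg(\exists^2)$ as well. By Theorem A, $\mathcal M^\#$ satisfies every $\mathsf{CE}_n$. It contains $F$, so by Lemma 2.2 it satisfies $\exists y\,A_0(F,y)$. By Lemma 2.3, so does $\mathcal M$.

*Case 2: $\mathcal M\models(\exists^2)$.* Choice and bounded search in $\mathcal W$ give the functional that returns the least zero of a sequence, or 0 if there is none. It is extensional, so $\mathcal M\models(\mu)$. By Theorem B, $\mathcal M\models\exists y\,A_0(F,y)$.

In both cases $\mathcal W\models\exists y\,A_0(F,y)$. This proves (3).

The premise of (3) is purely universal. So (3) is equivalent to a sentence of the form $\forall F,W\,\exists f,g,y$ followed by a quantifier-free matrix. Fact 2.1 gives the term $t$ of part (1).

For part (2), Case 2 proves (3) with $(\mu)$ added. The axiom $(\mu)$ is purely universal, so Fact 2.1 gives a term in $\mu$, $F$ and $W$. In $\mathsf{E\text{-}PA}^\omega+(\mu)$, we obtain a suitable $W$ by using $\mu$ to search for a point of difference. ∎

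## 7. A selector from saturation: proof of Theorem D

Assume the hypothesis of Theorem D. Add a constant $F$, and suppose that the theory
$$\mathsf{E\text{-}PRA}^\omega+(\nu_k)+\{\neg A(F,s\nu F):s\text{ a closed }T_0\text{-term of the appropriate type}\}\tag{4}$$
is consistent. Let $\mathcal M$ be an $\aleph_1$-saturated model of it.

Let $t_0,t_1,\dots$ enumerate, externally, the maps $I\to\mathcal M_{k+1}$ of the form $s\nu F$ with $s$ a closed $T_0$-term. Put
$$U_m=\bigcup_{l\le m}\operatorname{ran}t_l,\qquad U=\bigcup_{m\in\omega}U_m.$$
Finitely many objects of the lower sorts can be coded by one element of $I$. Hence $U$ is closed under terms, even terms containing $F$. Each $U_m$ is small and is the range of a single $t_{m'}$.

Call a relation *$F$-elementary* if it has an elementary definition in which the terms may also contain $F$. Let $\Sigma$ consist of the unions of externally countable families of $F$-elementary relations. We may take these families to be increasing. We check that this is a frame.

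**(F1).** Closure under $\wedge$, $\vee$, substitution and existential quantifiers over the lower sorts is clear. The relation $\exists u\in U\,R(u,\vec z)$ is the union over $m$ of the relations $\exists i\,R(t_mi,\vec z)$. For an increasing family $(R_m)$, saturation gives
$$\forall i\,\bigvee_mR_m(i,\vec z)\iff\bigvee_m\forall i\,R_m(i,\vec z).$$
This proves closure under universal quantifiers over the lower sorts.

**(F2).** Suppose $\forall i\,\exists u\in U\,\bigvee_mR_m(i,u)$. By saturation, a single $m$ satisfies $\forall i\,\exists u\in U_m\,R_m(i,u)$. Write $U_m=\operatorname{ran}t_{m'}$. Using $\nu$, a term $j(i)$ selects an index with $R_m(i,t_{m'}(j(i)))$. The family $i\mapsto t_{m'}(j(i))$ is given by a term, so it is coded in $U$.

**(F3).** Let $\chi_{m,v}(i)$ be 0 if $t_mi\in[v]$, and 1 otherwise. Let $C(v,w,u)$ hold if, for some $m\in\omega$,
$$\bigcup_{l<m}\operatorname{ran}t_l\subseteq[w],\qquad\operatorname{ran}t_m\subseteq[v]\cup[w],\qquad u=t_m(\nu\chi_{m,v})\in[v].$$
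Then $C\in\Sigma$, and (a) holds.

For (b), let the two triples be witnessed by $m$ and $m'$. If $m<m'$ then $u\in[v]\cap[w']$, contrary to the hypothesis of (b). By symmetry, $m=m'$. The disjointness hypothesis now gives $\chi_{m,v}=\chi_{m,v'}$. Since $\nu$ is extensional, $u=u'$.

For (c), take the least $m$ such that $\operatorname{ran}t_m$ meets $P$. By (F2), the sets $U_m\cap P$ and $U_m\setminus P$ are small. Their codes serve as $v$ and $w$.

Theorem 4.1 gives a model $\mathcal N$ of $\mathsf{RCA}_0^\omega+\mathsf{QF\text{-}AC}$. It contains $\exists^{k+2}$ and $F{\restriction}U$, whose graphs are in $\Sigma$. So $\mathcal N\models A(F,y)$ for some $y=t_mi$. By Lemma 2.3, $\mathcal M\models A(F,t_mi)$.

Using $\nu$, the formula $A$ has a characteristic term. So $\nu$ also selects such an $i$ by a term in $\nu$ and $F$ alone. This gives a witness of the form $s\nu F$, contradicting (4).

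Thus (4) is inconsistent. By compactness, $\mathsf{E\text{-}PRA}^\omega+(\nu_k)$ proves a finite disjunction $\bigvee_lA(F,s_l\nu F)$. Definition by cases combines the $s_l$ into a single term $t$. ∎

## 8. Proof of Corollary E

**(1)** Under $(S_m)$, every $\Pi^1_m$ formula (arithmetical, if $m=0$) is equivalent to a quantifier-free formula with a type-two parameter. So $\mathsf{QF\text{-}DC}$ yields $\Sigma^1_{m+1}\text{-}\mathsf{DC}$.

Conversely, take a countable model of $\Sigma^1_{m+1}\text{-}\mathsf{DC}$ with full induction. Let $\Gamma$ be its class of $\Sigma^1_{m+1}$ relations with parameters. This class satisfies (F1), has dependent choice, and is uniformly definable by the normal form theorem. By Remark 4.4, Proposition 5.1 and Theorem 4.1, the given model is the second-order part of a model of $\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}$. The functionals asserted by $(S_m)$ have graphs in $\Gamma$, so this model satisfies $(S_m)$.

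**(2)** By Theorem D with $k=0$, every $\Pi^1_2$ theorem of the first theory is provable in $\mathsf{RCA}_0^\omega+(\exists^2)$. That system is conservative over $\mathsf{ACA}_0$ [10].

Over $\mathsf{RCA}_0^\omega+(\exists^2)$, the axiom $(S_1)$ is equivalent to the existence of a functional $\mu_1$ that returns a path through every ill-founded tree. (Take leftmost paths.) Its defining property has the form $\forall f^1B(\mu_1,f)$, where $B$ has only number quantifiers. Given this property, a $\Pi^1_1$ formula can be expressed from $\mu_1$ with only number quantifiers. So a $\Pi^1_3$ theorem of the second theory yields a theorem
$$\forall\mu_1,x\,\exists f,y\,\big(B(\mu_1,f)\to A(\mu_1,x,y)\big)$$
of the first, to which Theorem D applies. Hence the original sentence is provable in $\mathsf{RCA}_0^\omega+(S_1)$. That system is $\Pi^1_3$-conservative over $\Pi^1_1\text{-}\mathsf{CA}_0$ [17].

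**(3)** Normann and Sanders [16, §2] give an extensional type structure over $\mathbb N$ that is closed under $T$, satisfies $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{1,1}$, and contains an injection from $[0,1]$ to $\mathbb N$. Apply Theorem B to a countable elementary submodel. The axioms $(S_m)$ and the existence of the injection all have the form $\exists F^2\varphi$ with $\varphi$ analytical. They therefore hold in $\mathcal N$. ∎

## 9. Remaining questions

The terms of Theorem A are explicit. Those of Theorems C and D can be found by searching through proofs, but our arguments give no efficient extraction procedure. We also do not know whether Theorem D holds for $k\ge1$ with full induction and with $T$ in place of $T_0$. The case $k=0$ is Theorem C(2).

## References

1. J. Avigad and S. Feferman, Gödel's functional ("Dialectica") interpretation, in *Handbook of Proof Theory*, North-Holland, 1998.
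2. J. Barwise and J. Schlipf, On recursively saturated models of arithmetic, in *Model Theory and Algebra*, Lecture Notes in Math. 498, Springer, 1975.
3. B. van den Berg, Apartness and the elimination of strong forms of extensionality, arXiv:2310.16493, 2023.
4. B. van den Berg and R. Passmann, Converse extensionality and apartness, *Log. Methods Comput. Sci.* 18(4:13), 2022.
5. U. Berger, Total sets and objects in domain theory, *Ann. Pure Appl. Logic* 60, 1993.
6. S. Feferman, Theories of finite type related to mathematical practice, in *Handbook of Mathematical Logic*, North-Holland, 1977.
7. U. Felgner, Comparison of the axioms of local and universal choice, *Fund. Math.* 71, 1971.
8. J. P. Hartley, The countably based functionals, *J. Symbolic Logic* 48, 1983.
9. W. A. Howard, Hereditarily majorizable functionals of finite type, appendix to [18].
10. J. Hunter, *Higher-order reverse topology*, PhD thesis, University of Wisconsin–Madison, 2008.
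11. H. Ishihara, Continuity and nondiscontinuity in constructive mathematics, *J. Symbolic Logic* 56, 1991.
12. U. Kohlenbach, Higher order reverse mathematics, in *Reverse Mathematics 2001*, ASL, 2005.
13. U. Kohlenbach, *Applied Proof Theory*, Springer, 2008.
14. G. Kreisel, Interpretation of analysis by means of constructive functionals of finite types, in *Constructivity in Mathematics*, North-Holland, 1959.
15. J. Longley and D. Normann, *Higher-Order Computability*, Springer, 2015.
16. D. Normann and S. Sanders, The uncountability of the reals and the Axiom of Choice, arXiv:2602.05558, 2026.
17. N. Sakamoto and T. Yamazaki, Uniform versions of some axioms of second order arithmetic, *Math. Log. Q.* 50, 2004.
18. A. S. Troelstra (ed.), *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, Lecture Notes in Math. 344, Springer, 1973.
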